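\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defin}{Definition}

\newcommand{\A}{\mathcal{A}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\Prob}{\mathsf{P}}
\newcommand{\rr}{\mathbf{r}_\jmath}
\newcommand{\ExpL}{\mathrm{Exp}L}

\begin{document}

\begin{center}
{\bf A short proof of the Astashkin--Lykov theorem\\ on fractional Rademacher chaos in symmetric spaces\\[5mm]}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\bf Key words}: Rademacher chaos, symmetric space, fundamental function, combinatorial dimension, random unconditional divergence.

{\bf Abstract}: Astashkin and Lykov proved that if a sufficiently dense fractional Rademacher chaos has the property of random unconditional divergence in a symmetric space $X$, then $X$ contains an exponential Orlicz space and the chaos is equivalent in $X$ to the canonical basis of $\ell_2$. We derive both conclusions from one elementary estimate for random sums. The proof uses neither Blei's moment inequalities nor an iteration of embeddings of Lorentz spaces. It also removes the upper density assumption on the index set and gives the optimal range of exponents.

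\section{Introduction}

Let $r_j(t):=(-1)^{[2^jt]}$, $0\le t\le1$, $j\in\N$, be the Rademacher functions. By Khintchine's inequality \cite{Kh}, they span $\ell_2$ in $L_p[0,1]$ for $1\le p<\infty$. Rodin and Semenov \cite{RS} showed that $\{r_j\}$ is equivalent to the canonical basis of $\ell_2$ in a symmetric space $X$ exactly when $X$ contains the closure of $L_\infty$ in the Orlicz space $\ExpL^2$. Unconditionality of $\{r_j\}$, on the other hand, puts no restriction on $X$. Products of Rademacher functions behave differently. Astashkin \cite{As1998,As2000} proved that the system $\{r_ir_j\}_{i>j}$ can be unconditional in $X$ only if it is equivalent there to the basis of $\ell_2$. Astashkin and Lykov \cite{AL17} extended this to the systems
$$
\rr:=r_{j_1}r_{j_2}\cdots r_{j_d},\qquad \jmath=(j_1,\dots,j_d)\in\A,
$$
whose index set $\A$ has combinatorial dimension $d$ in the sense of Blei \cite{Blei}.

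In \cite{AL24} the same authors treated thinner index sets, and they weakened unconditionality to random unconditional divergence (RUD). Their main result concerns $(\alpha,\beta)$-sets, for which the largest intersection with a box of side $n$ has between $cn^\alpha$ and $Cn^\beta$ elements. It has two parts \cite[Theorems 1 and 2]{AL24}. First, if $1\le b\le d$ and
\begin{equation}\label{old}
\alpha+b/\beta>b+1,
\end{equation}
then the RUD inequality in $X$, assumed only for coefficients $0$ and $1$, implies $\ExpL^{2/b}\subset X$. Second, if \eqref{old} holds with $b=1$, then $\{\rr\}_{\jmath\in\A}$ is RUD in $X$ if and only if it is equivalent to the basis of $\ell_2$.

The only proof known to us is the one in \cite{AL24}, which develops a scheme from \cite{As2000}. An $L_\infty$-estimate for random sums gives a first Lorentz space contained in $X$. This embedding is improved repeatedly with the help of Blei's moment inequalities and the description of exponential Orlicz spaces as extrapolation and Marcinkiewicz spaces. Condition \eqref{old} comes from the limit of the iteration. A separate argument with mixed norms then yields the $\ell_2$-estimate.

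The purpose of this paper is to give a shorter proof. Put $p_k:=\|\chi_{(0,e^{-dk^2})}\|_X$. By cutting a random sum along its level sets, we obtain from the RUD inequality that
$$
p_n\le Kn^{-\alpha}(p_0+\dots+p_{n-1}).
$$
For $\alpha>1$ this forces $\sum p_k<\infty$, and hence $p_n=O(n^{-\alpha})$. Both parts of the theorem follow directly. The parameter $\beta$ never appears, and \eqref{old} is replaced by the weaker condition $b<\alpha$ (Theorems \ref{emb} and \ref{equiv}).

Several ingredients are borrowed. Testing the RUD inequality on sums with unit coefficients, and taking a union bound over the values of the Rademacher functions, are steps of the proof in \cite{AL24}. The second is a standard device for random polynomials (see \cite{Kah}). The use of the subgaussian estimate in the random signs together with Fubini's theorem comes from \cite[Proposition 1]{As2000} and \cite[Proposition 1]{AL24}. There it is applied at the end, when $X$ is already known to contain an exponential Orlicz space. The new point is to apply it at the start, in a form valid in every symmetric space (Proposition \ref{key}). This produces the recursive inequality above.

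We also recover the criterion of \cite{AL24} for Orlicz spaces (Theorem \ref{orl}). The last section shows that the conditions $\alpha>1$ and $b<\alpha$ are sharp.

\section{Preliminaries}

All embeddings below are continuous. We write $\mu$ for Lebesgue measure on $[0,1]$, $\chi_E$ for the indicator of a set $E$, $|F|$ for the cardinality of a finite set $F$, and $\|a\|_{\ell_2}$ for the Euclidean norm of a family $a=(a_\jmath)$ of real numbers.

\subsection{Symmetric spaces}

\begin{defin}
A Banach space $X\ne\{0\}$ of measurable functions on $[0,1]$ is {\it symmetric} if $y\in X$ and $\|y\|_X\le\|x\|_X$ whenever $x\in X$ and $\mu\{|y|>\tau\}\le\mu\{|x|>\tau\}$ for all $\tau>0$.
\end{defin}

Such a space satisfies $L_\infty\subset X\subset L_1$ \cite[Theorem II.4.1]{KPS}. Its {\it fundamental function} $\phi_X(t):=\|\chi_{(0,t)}\|_X$ is nondecreasing, and $\|\chi_E\|_X=\phi_X(\mu(E))$. An interval of length $s$ splits into at most $1+s/t$ intervals of length at most $t$, so
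\begin{equation}\label{cover}
\phi_X(s)\le(1+s/t)\,\phi_X(t),\qquad 0\le s\le1,\quad 0<t\le1.
\end{equation}

If $0=\lambda_0<\lambda_1<\dots$ and $\lambda_k\to\infty$, then $|x|\le\sum_{k\ge0}(\lambda_{k+1}-\lambda_k)\chi_{\{|x|>\lambda_k\}}$. Therefore $x\in X$ and
\begin{equation}\label{layers}
\|x\|_X\le\sum_{k\ge0}(\lambda_{k+1}-\lambda_k)\,\phi_X\bigl(\mu\{|x|>\lambda_k\}\bigr),
\end{equation}
provided that the right-hand side is finite. Indeed, the series of indicators then converges absolutely in $X$, and its sum in $X$ is its pointwise sum because $X\subset L_1$.

For a convex function $M:[0,\infty)\to[0,\infty)$ with $M(0)=0$ and $M\not\equiv0$, the {\it Orlicz space} $L_M$ is given by the norm
$$
\|x\|_{L_M}:=\inf\Big\{\lambda>0:\ \int_0^1M(|x(t)|/\lambda)\,dt\le1\Big\}.
$$
It is denoted by $\ExpL^r$ when $\log M(u)$ lies between two positive multiples of $u^r$ for large $u$. If $\|x\|_{\ExpL^r}<1$, Chebyshev's inequality gives $\mu\{|x|>u\}\le1/M(u)\le e^{-cu^r}$ for $u\ge u_0$. Hence, given $b>0$ and $d\in\N$, there is $\lambda>0$ such that
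\begin{equation}\label{tail}
\mu\{|x|>\lambda k^b\}\le e^{-2dk^2},\quad k=0,1,\dots,\qquad\text{if }\|x\|_{\ExpL^{2/b}}<1.
\end{equation}

\subsection{Combinatorial dimension and $(\alpha,\beta)$-sets}

Fix $d\in\N$ and put $\triangle^d:=\{(j_1,\dots,j_d)\in\N^d:\ j_1>\dots>j_d\}$. A {\it box of side $n$} is a product $B_1\times\dots\times B_d$ of $n$-element subsets of $\N$. The following one-sided variants of Blei's dimension were introduced in \cite{AL24}.

\begin{defin}
Let $1\le\alpha,\beta\le d$. A set $\A\subset\triangle^d$ is a {\it super-$\alpha$-set} if there is $c_\A>0$ such that, for every $n$, some box of side $n$ contains at least $c_\A n^\alpha$ elements of $\A$. It is a {\it sub-$\beta$-set} if there is $C_\A$ such that, for every $n$, each box of side $n$ contains at most $C_\A n^\beta$ elements of $\A$. A set with both properties is an {\it $(\alpha,\beta)$-set}.
\end{defin}

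For an $(\alpha,\beta)$-set we necessarily have $\alpha\le\beta$.

\subsection{Random signs and random unconditional divergence}

We denote by $\theta_\jmath$ independent random signs, each equal to $\pm1$ with probability $1/2$. The symbols $\Prob$ and $\E$ always refer to these signs.

\begin{defin}[see \cite{LT}]
A basic sequence $\{x_\jmath\}$ in $X$ is a {\it RUD sequence} if there is $D>0$ such that, for all finitely supported real coefficients,
$$
\Big\|\sum a_\jmath x_\jmath\Big\|_X\le D\,\E\Big\|\sum\theta_\jmath a_\jmath x_\jmath\Big\|_X.
$$
It is {\it unconditional} if this holds for each choice of signs, without the expectation.
\end{defin}

We need two classical inequalities, and we recall their short proofs. The first is the Bernstein--Hoeffding inequality
\begin{equation}\label{hoef}
\Prob\Big\{\Big|\sum\theta_\jmath a_\jmath\Big|>u\Big\}\le2e^{-u^2/2},\qquad u\ge0,\quad\|a\|_{\ell_2}=1.
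\end{equation}
It follows from Markov's inequality and the estimate $\E\exp(u\sum\theta_\jmath a_\jmath)=\prod\cosh(ua_\jmath)\le e^{u^2/2}$.

The second gives the lower $\ell_2$-estimate, which holds in every symmetric space:
\begin{equation}\label{lower}
\|a\|_{\ell_2}\le3^d\Big\|\sum_{\jmath\in\triangle^d}a_\jmath\rr\Big\|_1.
\end{equation}
By orthonormality and H\"older's inequality $\|f\|_2^3\le\|f\|_1\|f\|_4^2$, it follows from Bonami's inequality $\|f\|_4^4\le9^d\|f\|_2^4$ for polynomials $f$ of degree at most $d$ in $r_1,\dots,r_m$ \cite{Bon}. The latter is proved by induction on $m$ (see \cite[\S\,9.1]{OD}). Write $f=g+r_mh$, where $g$ and $h$ do not involve $r_m$ and $\deg h\le d-1$. Then
$$
\|f\|_4^4\le\|g\|_4^4+6\|g\|_4^2\|h\|_4^2+\|h\|_4^4\le9^d\bigl(\|g\|_2^2+\|h\|_2^2\bigr)^2=9^d\|f\|_2^4.
$$

\section{Main results}

Given a symmetric space $X$, we put
$$
t_k:=e^{-dk^2},\qquad p_k:=\phi_X(t_k),\qquad S_n:=p_0+\dots+p_{n-1}\qquad(k\ge0,\ n\ge1).
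$$

\begin{theorem}\label{emb}
Let $X$ be a symmetric space and let $\A\subset\triangle^d$ be a super-$\alpha$-set with $\alpha>1$. Suppose that there is $D>0$ such that
\begin{equation}\label{rud}
\Big\|\sum_{\jmath\in F}\rr\Big\|_X\le D\,\E\Big\|\sum_{\jmath\in F}\theta_\jmath\rr\Big\|_X\qquad\text{for all finite }F\subset\A.
\end{equation}
Then, for some constant $C$,
\begin{equation}\label{decay}
p_k\le C(k+1)^{-\alpha},\qquad k=0,1,\dots,
\end{equation}
and $\ExpL^{2/b}\subset X$ whenever $1\le b<\alpha$.
\end{theorem}

The proof rests on the following estimate.

\begin{prop}\label{key}
Let $X$ be any symmetric space and let $n\in\N$. Suppose that $F\subset\triangle^d$ and that the products $\rr$, $\jmath\in F$, involve at most $dn^2$ Rademacher functions in total. Then, for all real $a=(a_\jmath)_{\jmath\in F}$,
$$
\E\Big\|\sum_{\jmath\in F}\theta_\jmath a_\jmath\rr\Big\|_X\le8\sqrt d\,S_n\,\|a\|_{\ell_2}.
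$$
\end{prop}

\begin{proof}
We may assume that $\|a\|_{\ell_2}=1$. Consider the random function $f:=\sum_{\jmath\in F}\theta_\jmath a_\jmath\rr$ and its level sets $E_k:=\{t:\ |f(t)|>2\sqrt d\,k\}$, $k\ge0$. Since $\rr(t)=\pm1$, inequality \eqref{hoef} gives
\begin{equation}\label{point}
\Prob\{t\in E_k\}\le2t_k^2\qquad\text{for each }t\in[0,1].
\end{equation}

For $k<n$ we integrate \eqref{point} in $t$ and get $\E\,\mu(E_k)\le2t_k^2$. By \eqref{cover},
$$
\E\,\phi_X(\mu(E_k))\le\bigl(1+\E\,\mu(E_k)/t_k\bigr)\,p_k\le3p_k.
$$

For $k\ge n$ we note that the vector $(\rr(t))_{\jmath\in F}$ takes at most $2^{dn^2}\le1/t_k$ values. Summing \eqref{point} over one point $t$ for each value, we get $\Prob\{E_k\ne\varnothing\}\le2t_k$. Since $\phi_X\le\phi_X(1)=p_0$, this gives
$$
\E\,\phi_X(\mu(E_k))\le2t_kp_0.
$$

Now apply \eqref{layers} with $\lambda_k=2\sqrt d\,k$. As $\sum_{k\ge1}t_k\le\sum_{k\ge1}e^{-k^2}<1/2$, we obtain
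\[
\E\|f\|_X\le2\sqrt d\,(3S_n+p_0)\le8\sqrt d\,S_n.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{emb}]
For $n\ge1$, let $F_n$ be the intersection of $\A$ with a box of side $n^2$, chosen so that $|F_n|\ge c_\A n^{2\alpha}$. The products $\rr$, $\jmath\in F_n$, involve at most $dn^2$ Rademacher functions. These are all equal to $1$ on a set of measure at least $2^{-dn^2}\ge t_n$. Therefore, by \eqref{rud} and Proposition \ref{key},
\begin{equation}\label{test}
|F_n|\,p_n\le\Big\|\sum_{\jmath\in F_n}\rr\Big\|_X\le8\sqrt d\,D\,S_n\,|F_n|^{1/2}.
\end{equation}
Thus $p_n\le Kn^{-\alpha}S_n$ with $K:=8D\sqrt{d/c_\A}$, that is,
$$
S_{n+1}\le(1+Kn^{-\alpha})\,S_n.
$$
Since $\alpha>1$, it follows that
$$
S:=\sup_nS_n\le p_0\prod_{n\ge1}(1+Kn^{-\alpha})<\infty.
$$
Hence $p_n\le KSn^{-\alpha}$ for $n\ge1$, which proves \eqref{decay}.

Let $1\le b<\alpha$ and $\|x\|_{\ExpL^{2/b}}<1$. By \eqref{tail}, $\mu\{|x|>\lambda k^b\}\le t_k$ for all $k\ge0$. So \eqref{layers} and \eqref{decay} show that $x\in X$ and
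$$
\|x\|_X\le\lambda\sum_{k\ge0}\bigl((k+1)^b-k^b\bigr)p_k\le\lambda bC\sum_{k\ge0}(k+1)^{b-1-\alpha}<\infty.
$$
The bound does not depend on $x$, and so $\ExpL^{2/b}\subset X$.
\end{proof}

The embedding theorem in its original form is a special case.

\begin{cor}[{\cite[Theorem 1]{AL24}}]
Let $1\le\alpha,\beta,b\le d$ and $\alpha+b/\beta>b+1$. If an $(\alpha,\beta)$-set $\A\subset\triangle^d$ satisfies \eqref{rud} in a symmetric space $X$, then $\ExpL^{2/b}\subset X$.
\end{cor}

\begin{proof}
Since $\beta\ge\alpha\ge1$, we have $\alpha-1>b(1-1/\beta)\ge b(\alpha-1)/\alpha\ge0$. Hence $\alpha>1$ and $b<\alpha$, and Theorem \ref{emb} applies.
\end{proof}

The next result contains \cite[Theorem 2]{AL24}, because the condition $\alpha+1/\beta>2$ imposed there implies $\alpha>1$.

\begin{theorem}\label{equiv}
Let $X$ be a symmetric space and let $\A\subset\triangle^d$ be a super-$\alpha$-set with $\alpha>1$. Then the following properties of the system $\{\rr\}_{\jmath\in\A}$ in $X$ are equivalent:\\
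(a) it is a RUD sequence;\\
(b) it is an unconditional basic sequence;\\
(c) it is equivalent to the canonical basis of $\ell_2$, that is, for some $C_X$,
$$
C_X^{-1}\|a\|_{\ell_2}\le\Big\|\sum_{\jmath\in\A}a_\jmath\rr\Big\|_X\le C_X\|a\|_{\ell_2}.
$$
\end{theorem}

\begin{proof}
The implications (c)$\Rightarrow$(b)$\Rightarrow$(a) are immediate. If (a) holds, then so does \eqref{rud}, and $S=\sum_kp_k$ is finite by \eqref{decay}. For finitely supported $a$, Proposition \ref{key} with $n$ large enough gives
$$
\Big\|\sum_{\jmath\in\A}a_\jmath\rr\Big\|_X\le D\,\E\Big\|\sum_{\jmath\in\A}\theta_\jmath a_\jmath\rr\Big\|_X\le8\sqrt d\,DS\,\|a\|_{\ell_2}.
$$
The lower estimate follows from \eqref{lower} and the embedding $X\subset L_1$. Both estimates extend to all $a\in\ell_2$ by completeness.
\end{proof}

This completes the proof of the main result. We add its refinement for Orlicz spaces. The implication (iv)$\Rightarrow$(iii) below is Blei's inequality, exactly as in \cite{AL24}, and we claim no simplification of that step.

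\begin{theorem}[{\cite[Theorem 3]{AL24}}]\label{orl}
Let $\A\subset\triangle^d$ be an $(\alpha,\alpha)$-set with $\alpha>1$, and let $L_M$ be an Orlicz space. Then the following are equivalent:\\
(i) $\{\rr\}_{\jmath\in\A}$ is RUD in $L_M$;\\
(ii) it is unconditional in $L_M$;\\
(iii) it is equivalent in $L_M$ to the canonical basis of $\ell_2$;\\
(iv) $\ExpL^{2/\alpha}\subset L_M$.
\end{theorem}

\begin{proof}
Theorem \ref{equiv} covers (i)--(iii). Assume (i). Then \eqref{decay} holds for $X=L_M$, and it is strict after enlarging $C$. By the definition of the norm, $t_kM((k+1)^\alpha/C)\le1$. If $\|x\|_{\ExpL^{2/\alpha}}<1$, then \eqref{tail} with $b=\alpha$ gives
$$
\int_0^1M\Big(\frac{|x(t)|}{C\lambda}\Big)\,dt\le\sum_{k\ge0}M\Big(\frac{(k+1)^\alpha}{C}\Big)\,t_k^2\le\sum_{k\ge0}t_k<2.
$$
By convexity $\|x\|_{L_M}\le2C\lambda$, which proves (iv).

Conversely, Blei's inequality (\cite[Formula VII.(9.30) and Corollary XIII.29]{Blei}, \cite[Formula (1.7)]{BJ}) states that for a sub-$\alpha$-set $\A$ there is $C'$ such that
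$$
\Big\|\sum_{\jmath\in\A}a_\jmath\rr\Big\|_q\le C'q^{\alpha/2}\|a\|_{\ell_2},\qquad q\ge1.
$$
The norm of $\ExpL^{2/\alpha}$ is equivalent to $\sup_{q\ge1}q^{-\alpha/2}\|\cdot\|_q$ \cite[Lemma X.18]{Blei}. Hence (iv) gives the upper estimate in (iii), and \eqref{lower} gives the lower one.
\end{proof}

\section{Concluding remarks}

\subsection{On the sharpness of the exponents}

Theorems \ref{emb} and \ref{equiv} fail for $\alpha=1$. The set $\A=\{(j,d-1,\dots,1):\ j\ge d\}$ is a super-$1$-set, and the corresponding functions $\rr$ are independent symmetric signs. In $L_\infty$ they are isometrically equivalent to the canonical basis of $\ell_1$. Thus (b) and \eqref{rud} hold, while (c) and \eqref{decay} do not.

The embedding in Theorem \ref{emb} fails for $b=\alpha$. Let $\A$ be any $(\alpha,\alpha)$-set with $\alpha>1$, and let $X$ be the closure of $L_\infty$ in $\ExpL^{2/\alpha}$. Inequality \eqref{rud} involves only bounded functions, so it holds in $X$ by Theorem \ref{orl}. However, the function $\log^{\alpha/2}(e/t)$ belongs to $\ExpL^{2/\alpha}$ and not to $X$.

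\subsection{Index sets of nearly linear growth}

The proof of Theorem \ref{equiv} uses the density of $\A$ only to show that $\sum p_k<\infty$. Let $F_n\subset\A$ be any nonempty set contained in a box of side $n^2$. Then \eqref{test} gives
$$
S_{n+1}\le\bigl(1+8\sqrt d\,D\,|F_n|^{-1/2}\bigr)S_n.
$$
So conditions (a), (b) and (c) are equivalent as soon as such sets can be chosen with $\sum_n|F_n|^{-1/2}<\infty$. For example, it is enough that, for some $\varepsilon>0$ and all large $m$, some box of side $m$ contain at least $m\log^{2+\varepsilon}m$ elements of $\A$.

\end{document}
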